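# Classical Estimation of Mean Values for Clifford Circuits

Claude

*Autonomous unpublished manuscript*

## Abstract

The quantum mean value problem asks for the expectation of a tensor product of single-qubit operators in the output state of a circuit, up to a small additive error. We prove that for Clifford circuits of any depth and connectivity it can be solved in classical randomized polynomial time. The operators are arbitrary contractions, the estimate includes the sign or phase, and the result holds for qudits of any fixed prime dimension. This settles the Clifford case of the graph-based Forrelation problem of Bravyi, Gosset, Grier and Schaeffer, whose algorithm requires the graph to split into two parts of small treewidth.

The proof rests on a structure theorem for stabilizer states. Every such state has a *balanced frame*, a blockwise Clifford change of basis in which two different sampling methods can be combined with constant variance. Balanced frames arise as the optimal solutions of a Tutte–Berge type formula for the largest maximally mixed subsystem. As a consequence, output probabilities can be estimated for Clifford circuits that contain one layer of arbitrary single-qubit gates or channels. Previous algorithms required this layer to be diagonal or to lie in the third level of the Clifford hierarchy.

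## 1 Introduction

Many quantum algorithms end by measuring each qubit in a basis of its own and averaging a product of the outcomes. The quantity being estimated is a *mean value*

$$
\mu=\langle 0^n|\,C^\dagger\,(O_1\otimes\cdots\otimes O_n)\,C\,|0^n\rangle,\qquad \|O_j\|\le 1. \tag{1}
$$

For general circuits $C$, estimating $\mu$ to inverse polynomial additive error is BQP-complete. Bravyi, Gosset and Movassagh [2] began the study of circuit classes for which a classical computer can do the same, and gave a polynomial time algorithm for constant-depth circuits on a two-dimensional grid. For constant-depth circuits of arbitrary connectivity, Coudron et al. [4] recently gave a polynomial time algorithm for $|\mu|$.

Clifford circuits are the best known class of simulable circuits, but the Gottesman–Knill theorem [1] does not apply to (1). The operators $O_j$ are arbitrary, so all $n$ of them may be non-Clifford. Nearby problems are hard. If the measurement bases may be chosen adaptively, the model is universal for quantum computation [11]. If relative error is required, the problem is #P-hard [3].

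The closest earlier work is by Bravyi, Gosset, Grier and Schaeffer [3]. They introduced the *graph-based Forrelation* problem and observed that it contains (1) for Clifford circuits, because every stabilizer state is locally equivalent to a graph state. Their algorithm takes time $O(n4^w\varepsilon^{-2})$, given a partition of the graph into two induced subgraphs of treewidth at most $w$. This covers bipartite and planar graphs, but in general $w$ grows linearly with $n$. They left general graphs open.

In another direction, Zhang and Zhang [15] studied Clifford circuits with one layer of non-Clifford gates. They compute Pauli expectations exactly when these gates lie in the third level of the Clifford hierarchy, and to additive error when the gates are diagonal. For arbitrary stabilizer states and arbitrary $O_j$, no polynomial time algorithm was known to us.

One family of states already shows the difficulty. Let $|\bar0\rangle,|\bar1\rangle$ be the logical basis of the five-qubit code, and put

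$$
|\Gamma_c\rangle=\frac{|\bar0\rangle^{\otimes c}+|\bar1\rangle^{\otimes c}}{\sqrt2}.
$$

There are two natural ways to write (1) as a sum and sample its terms: expand the operator in the Pauli basis, or expand the state in a product basis. Neither comes with a useful variance bound for $\Gamma_c$. Yet $\Gamma_c$ is easy, since one can work inside each block of five qubits first and between the blocks afterwards. We show that every stabilizer state has such a two-level structure, and that it can be found efficiently.

### 1.1 Our Results

Throughout, the local dimension $d$ is a fixed prime. Qubits are the case $d=2$.

**Theorem 1.1.** *There is a classical randomized algorithm that takes a Clifford circuit $C$ on $n$ qudits, single-qudit operators $O_1,\dots,O_n$ of norm at most $1$, and $\varepsilon>0$. It outputs $\tilde\mu$ such that $|\tilde\mu-\mu|\le\varepsilon$ with probability at least $0.99$. Its running time is polynomial in the input size and $1/\varepsilon$.*

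More precisely, we construct an unbiased estimator of $\mu$ with second moment less than $3$. Section 5 derives polynomial time additive estimates for three further quantities:

- the magnitude of $\langle\phi|O_1\otimes\cdots\otimes O_n|\psi\rangle$, for any two stabilizer states;
- every marginal output probability of a Clifford circuit with one layer of arbitrary single-qudit channels;
- graph-based Forrelation with controlled-$Z$ edges on an arbitrary graph.

The main structural result, Theorem 4.1, is a min–max formula for the largest set of qudits on which a stabilizer state is maximally mixed. We derive it from Lovász's theorem on linear matroid parity [8].

We do not solve graph-based Forrelation for arbitrary edge phases. For two different stabilizer states we obtain the magnitude of the overlap but not its phase.

### 1.2 Techniques by Examples

Our estimators use importance sampling in the manner of Van den Nest [14]. One samples half of the variables of a sum according to their squared weights, and the other half bounds the variance.

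Suppose first that $\psi$ is maximally mixed on a set $L$ of exactly $n/2$ qubits. Expand the observable in Pauli operators. Only stabilizers of $\psi$ contribute, and each Pauli operator on $L$ extends to exactly one stabilizer. So we sample the part on $L$ and solve for the rest. The second moment is at most the sum of the squared Pauli coefficients outside $L$, which is at most $1$.

Suppose next that $\psi$ is the uniform superposition over a linear code with two disjoint information sets $I$ and $J$. The GHZ state is an example. Choose a random codeword $z$. For each $j\in I$, sample $y_j$ with probability $|\langle y_j|O_j|z_j\rangle|^2$, and complete $y$ to a codeword. The coordinates in $J$ now bound the second moment by $1$.

The state $\Gamma_c$ fits neither case. Its maximally mixed sets contain at most $2c+1$ of the $5c$ qubits. In any product of Pauli bases its support has dimension at least $3c$, which is too large for two disjoint information sets. However, in the basis of encoded states it is a GHZ state, so the second method applies between the blocks. That method needs matrix entries of the observable inside each block. The first method can estimate these, because a block has a maximally mixed set of size $\lfloor5/2\rfloor$.

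To find the blocks in general, we consider all stabilizer states that factor over some partition of the qudits. Among them we maximize

$$
(\text{number of factors of odd size})\;-\;2\cdot(\text{number of Pauli measurements needed to reach the state from }\psi).
$$

If the first method failed inside a block, we could split that block and increase this value. If the second method failed between the blocks, we could omit some measurements and increase it. So both methods work at a maximum. This parallels the Tutte–Berge formula for matchings, where the odd components left by an optimal barrier have near-perfect matchings and satisfy a Hall condition.

## 2 Preliminaries

Let $\mathbb F$ be the field with $d$ elements and $\omega=e^{2\pi\mathrm i/d}$. On one qudit, $X|z\rangle=|z+1\rangle$ and $Z|z\rangle=\omega^z|z\rangle$. Let $E=(\mathbb F^2)^n$. For $x=((a_1,b_1),\dots,(a_n,b_n))$ and $x'$ in $E$, put

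$$
W(x)=\bigotimes_{j=1}^n X^{a_j}Z^{b_j},\qquad [x,x']=\sum_{j=1}^n(a_jb'_j-b_ja'_j).
$$

For $B\subseteq[n]$, let $E_B$ be the subspace of vectors supported on $B$, and let $x|_B\in E_B$ be the restriction of $x$. Orthogonal complements refer to the form $[\cdot,\cdot]$. A subspace $R$ is *isotropic* if $R\subseteq R^\perp$, and *Lagrangian* if $R=R^\perp$. A Lagrangian of $E_B$ has dimension $|B|$.

A stabilizer state is a state $\psi=C|0^n\rangle$ with $C$ a Clifford circuit. Its Lagrangian is $S=\{x: W(x)\psi\propto\psi\}$. We use three standard facts [1, 7]. All computations in them take polynomial time.

- **(F1)** For a Clifford circuit $K$, we can compute $K^\dagger W(x)K=\lambda W(x')$, where $|\lambda|=1$. The map $x\mapsto x'$ is a linear bijection that preserves the form.
- **(F2)** For a Lagrangian $\Lambda$, we can compute a Clifford circuit $K$ such that $K^\dagger W(g)K$ is diagonal exactly when $g\in\Lambda$. We call $K$ a *basis circuit* for $\Lambda$. If $K^\dagger W(g)K\propto Z^b$, we write $\hat g(z)=b\cdot z$. The map $g\mapsto\hat g$ is an isomorphism from $\Lambda$ onto the space of linear functions of $z$.
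- **(F3)** The support of a stabilizer state $\chi$ in the computational basis is an affine subspace, on which $|\chi(z)|$ is constant. We can compute this subspace, and the ratio $\chi(z)/\chi(y)$ for any two of its points.

**Definition 2.1 (Mixed set).** A set $L\subseteq[n]$ is *mixed* for a Lagrangian $S$ if $S\cap E_L=0$. The largest size of a mixed set is denoted by $\nu(S)$.

This condition says that the state is maximally mixed on $L$. The orthogonal complement of $S|_L$ inside $E_L$ is $S\cap E_L$. Hence $L$ is mixed if and only if $S|_L=E_L$. In particular $\nu(S)\le n/2$.

A *product contraction* is a tensor product of single-qudit operators of norm at most $1$. An *estimator of* $\mu$ is a complex random variable with mean $\mu$ that can be sampled in polynomial time.

We take the entries of input operators in $\mathbb Q(\mathrm i)$, so all arithmetic below is exact in $\mathbb Q(\mathrm i,\omega)$. We analyze the algorithms with exact random draws. Implementing each draw from random bits, with exponentially small statistical error, changes the success probability negligibly.

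We need two theorems from combinatorial optimization.

**Theorem 2.1 (Lovász [8]; algorithms in [9, 6, 10]).** *Let $\ell_1,\dots,\ell_n$ be subspaces of dimension at most $2$ in a finite-dimensional vector space over $\mathbb F$. The largest size of a set $L$ with $\dim\sum_{j\in L}\ell_j=2|L|$ equals*

$$
\min\left(\dim N+\sum_i\left\lfloor\tfrac12\dim\Big(\big(N+\textstyle\sum_{j\in B_i}\ell_j\big)\big/N\Big)\right\rfloor\right),
$$

*where the minimum is over subspaces $N$ and partitions $(B_i)$ of $[n]$. A largest $L$ and a minimizing pair can be found in polynomial time.*

The theorem is usually stated for subspaces of dimension exactly $2$. A smaller subspace belongs to no such $L$, and it contributes $0$ when placed in a part of its own.

**Theorem 2.2 (Rado [12]; algorithm by Edmonds [5], see [13, Ch. 41]).** *Let $T_1,\dots,T_k$ be finite sets of vectors. The largest number of linearly independent vectors that can be chosen from distinct sets $T_i$ equals*

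$$
\min_{H\subseteq[k]}\Big(k-|H|+\dim\operatorname{span}\bigcup_{i\in H}T_i\Big).
$$

*An optimal choice can be found in polynomial time.*

## 3 Balanced Frames

**Definition 3.1 (Frame).** A *frame* consists of a partition of $[n]$ into nonempty blocks $B_1,\dots,B_k$ and a Lagrangian $\Lambda_i$ of $E_{B_i}$ for each $i$. We write $\Lambda$ both for the frame and for the Lagrangian $\bigoplus_i\Lambda_i$.

**Definition 3.2 (Balanced frame).** A frame $\Lambda$ is *balanced* for a Lagrangian $S$ if the following two conditions hold.

- **(B1)** Each $\Lambda_i$ has a mixed set of size $\lfloor|B_i|/2\rfloor$.
- **(B2)** There are disjoint sets $I,J\subseteq[k]$ and vectors $g_i\in\Lambda_i$, for $i\in I\cup J$, such that each of the families $(g_i)_{i\in I}$ and $(g_i)_{i\in J}$ is a basis of $\Lambda/(S\cap\Lambda)$.

The sets and vectors in these conditions are called *witnesses*.

Note that (B2) takes only one vector from a block, however large the block is. As a result, the algorithm needs only a distribution on $d$ values for each block, and additive estimates of that distribution suffice.

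### 3.1 Estimates Inside a Block

In this subsection $\Lambda$ is a Lagrangian on $m$ qudits, with a given mixed set $L$ of size $\lfloor m/2\rfloor$. Let $K$ be a basis circuit for $\Lambda$ and let $O=\bigotimes_jO_j$ be a product contraction. Put $M(y,z)=\langle y|K^\dagger OK|z\rangle$.

**Lemma 3.1.** *For all $y,z\in\mathbb F^m$, there is an estimator $Y$ of $M(y,z)$ with $\mathbb E|Y|^2\le d$.*

*Proof.* Write $O_j=\sum_{u\in\mathbb F^2}c_j(u)W(u)$. Then

$$
\sum_u|c_j(u)|^2=\frac1d\operatorname{Tr}(O_j^\dagger O_j)\le1.
$$

Let $R=[m]\setminus L$, and put $c_L(x)=\prod_{j\in L}c_j(x_j)$ and $c_R(x)=\prod_{j\in R}c_j(x_j)$.

Let $\theta(x)=\langle y|K^\dagger W(x)K|z\rangle$. By (F1) and (F2), $\theta$ is computable, has modulus $1$ on a computable coset $\Gamma$ of $\Lambda$, and vanishes elsewhere. Thus

$$
M(y,z)=\sum_{x\in\Gamma}\theta(x)\,c_L(x)\,c_R(x).
$$

Since $\Lambda|_L=E_L$, every $u\in E_L$ has exactly $\kappa=d^{m-2|L|}\le d$ extensions in $\Gamma$. Since $\Lambda\cap E_L=0$, distinct elements of $\Gamma$ have distinct restrictions to $R$.

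Sample $u\in E_L$ with probability $|c_L(u)|^2$, one coordinate at a time. With the remaining probability, output $0$. Given $u$, choose a uniformly random extension $x\in\Gamma$ and output

$$
Y=\frac{\kappa\,\theta(x)\,c_L(x)\,c_R(x)}{|c_L(x)|^2}.
$$

Each $x\in\Gamma$ is chosen with probability $|c_L(x)|^2/\kappa$. Hence $\mathbb EY=M(y,z)$, and

$$
\mathbb E|Y|^2\le\kappa\sum_{x\in\Gamma}|c_R(x)|^2\le\kappa\prod_{j\in R}\sum_u|c_j(u)|^2\le d.\qquad\square
$$

For $g\in\Lambda$, $z\in\mathbb F^m$ and $t\in\mathbb F$, define

$$
p(t)=\sum_{y:\ \hat g(y)=t}|M(y,z)|^2. \tag{2}
$$

Since $\|K^\dagger OK\|\le1$, we have $\sum_tp(t)\le1$.

**Lemma 3.2.** *For every integer $r\ge1$, both $M(y,z)$ and $p(t)$ have unbiased estimates of variance at most $d/r$, computable in time polynomial in $r$ and the input size.*

*Proof.* For $M(y,z)$, average $r$ independent copies of the estimator in Lemma 3.1.

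For $p(t)$, let $\hat g(y)=b\cdot y$. The projector onto the span of the basis vectors with $\hat g(y)=t$ is $d^{-1}\sum_s\omega^{-st}Z^{sb}$. Also $KZ^{sb}K^\dagger=\lambda_sW(sg)$ for computable phases $\lambda_s$. Therefore

$$
p(t)=\frac1d\sum_{s\in\mathbb F}\omega^{-st}\lambda_s\,\langle z|K^\dagger\,O^\dagger W(sg)O\,K|z\rangle.
$$

Each $O^\dagger W(sg)O$ is again a product contraction. So the first part applies to each of the $d$ terms. $\square$

### 3.2 Algorithm

**Theorem 3.1.** *Let $\psi$ be a stabilizer state with Lagrangian $S$, and let $O$ be a product contraction. Given a frame that is balanced for $S$, together with witnesses, there is an estimator $Y$ of $\langle\psi|O|\psi\rangle$ with $\mathbb E|Y|^2<3$.*

*Proof.* Choose a basis circuit $K_i$ for each $\Lambda_i$. Put $K=\bigotimes_iK_i$ and $\chi=K^\dagger\psi$. Let $M_i=K_i^\dagger O_{B_i}K_i$, where $O_{B_i}$ is the part of $O$ acting on $B_i$. For $z\in\mathbb F^n$, write $z_i$ for its restriction to $B_i$.

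Let $\mathcal A$ be the support of $\chi$. For $g\in\Lambda$, the function $\hat g$ is constant on $\mathcal A$ exactly when $W(g)\psi\propto\psi$, that is, when $g\in S\cap\Lambda$. So $\Lambda/(S\cap\Lambda)$ is the dual of the direction space of $\mathcal A$. By (B2), both maps

$$
y\mapsto\big(\hat g_i(y_i)\big)_{i\in I},\qquad y\mapsto\big(\hat g_i(y_i)\big)_{i\in J} \tag{3}
$$

are bijections, from $\mathcal A$ onto $\mathbb F^I$ and $\mathbb F^J$ respectively.

On $\mathcal A$ we have $\overline{\chi(y)}=1/(|\mathcal A|\,\chi(y))$. Hence

$$
\langle\psi|O|\psi\rangle=\frac1{|\mathcal A|}\sum_{z\in\mathcal A}\ \sum_{y\in\mathcal A}\frac{\chi(z)}{\chi(y)}\prod_{i=1}^kM_i(y_i,z_i). \tag{4}
$$

Given $z$, and for $i\in I\cup J$, let $p_i$ be the function (2) for the block $B_i$, the vector $g_i$ and the point $z_i$. Put $\eta=1/(4dn)$. The estimator is obtained in five steps, each using fresh randomness.

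1. Choose $z\in\mathcal A$ uniformly.
2. For each $i\in I$ and $t\in\mathbb F$, estimate $p_i(t)$ with variance at most $\eta^4/d$, using Lemma 3.2. Take the real part, clip it to $[0,1]$, and call the result $\tilde p_i(t)$. Set
$$
q_i(t)=\frac{\tilde p_i(t)+2\eta}{\sum_s(\tilde p_i(s)+2\eta)}.
$$
3. For each $i\in I$, draw $t_i$ from $q_i$. Solve for the unique $y\in\mathcal A$ with $\hat g_i(y_i)=t_i$ for all $i\in I$.
4. For each $i\in[k]$ independently, compute an unbiased estimate $\widetilde M_i$ of $M_i(y_i,z_i)$ with variance at most $\eta$, using Lemma 3.2.
5. Output
$$
Y=\frac{\chi(z)}{\chi(y)}\cdot\frac{\prod_{i=1}^k\widetilde M_i}{\prod_{i\in I}q_i(t_i)}.
$$

Lemma 3.2 applies to every block by (B1), and all steps take polynomial time.

*The mean.* Given $z$ and the $q_i$, each $y\in\mathcal A$ is chosen with probability $\prod_{i\in I}q_i(\hat g_i(y_i))$, which is positive. So $\mathbb EY$ equals (4), whatever the errors in step 2 are.

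*The second moment.* Given $z$ and the $q_i$, the second moment is at most

$$
\sum_{y\in\mathcal A}\frac{\prod_{i=1}^k\big(|M_i(y_i,z_i)|^2+\eta\big)}{\prod_{i\in I}q_i(\hat g_i(y_i))}. \tag{5}
$$

For $i\in I\cup J$ we have $|M_i(y_i,z_i)|^2\le p_i(\hat g_i(y_i))$. For every other $i$ we have $|M_i(y_i,z_i)|^2\le1$. For $i\in I$ put

$$
\beta_i=\max_t\frac{p_i(t)+\eta}{q_i(t)}.
$$

Since $I$ and $J$ are disjoint, (5) is at most

$$
(1+\eta)^{k-|I|-|J|}\ \prod_{i\in I}\beta_i\ \sum_{y\in\mathcal A}\prod_{i\in J}\big(p_i(\hat g_i(y_i))+\eta\big). \tag{6}
$$

By the second bijection in (3), the sum in (6) equals

$$
\prod_{i\in J}\Big(\sum_tp_i(t)+d\eta\Big)\le(1+d\eta)^{|J|}.
$$

It remains to bound $\mathbb E\beta_i$, given $z$. Clipping does not increase the error of an estimate. By Chebyshev's inequality, with probability at least $1-\eta^2$ we have $|\tilde p_i(t)-p_i(t)|\le\eta$ for all $t$. In that case the numerator of $q_i(t)$ is at least $p_i(t)+\eta$, and its denominator is at most $1+3d\eta$. So $\beta_i\le1+3d\eta$.

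In every case, since $\eta\le1/4$,

$$
\beta_i\le\frac{(1+\eta)\,d\,(1+2\eta)}{2\eta}\le\frac d\eta.
$$

Thus $\mathbb E\beta_i\le1+3d\eta+\eta^2\cdot d/\eta=1+4d\eta$.

Given $z$, the $\beta_i$ are independent. Taking expectations in (6), we obtain

$$
\mathbb E|Y|^2\le(1+4d\eta)^k\le(1+1/n)^n<3.\qquad\square
$$

## 4 Min–Max Theorem for Stabilizer States

For Lagrangians $S$ and $\Lambda$, put $\operatorname{dist}(S,\Lambda)=n-\dim(S\cap\Lambda)$. For a frame $\Lambda$, let $\operatorname{odd}(\Lambda)$ be its number of blocks of odd size.

**Theorem 4.1.** *For every Lagrangian $S$ on $n$ qudits,*

$$
n-2\nu(S)=\max_{\text{frames }\Lambda}\big(\operatorname{odd}(\Lambda)-2\operatorname{dist}(S,\Lambda)\big). \tag{7}
$$

*Every frame that attains the maximum is balanced for $S$. Such a frame, with witnesses, can be found in polynomial time.*

We first prove (7), and then derive (B1) and (B2) from maximality.

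### 4.1 Notation

Write $\operatorname{val}_S(\Lambda)=\operatorname{odd}(\Lambda)-2\operatorname{dist}(S,\Lambda)$. A frame that maximizes $\operatorname{val}_S$ is called *optimal*.

The function $\operatorname{dist}$ satisfies the triangle inequality. Indeed, $S\cap\Lambda'$ contains the intersection of the two subspaces $S\cap\Lambda$ and $\Lambda\cap\Lambda'$ of $\Lambda$.

For an isotropic subspace $R$, put

$$
S^R=R+(S\cap R^\perp).
$$

This describes the state after the commuting operators $W(x)$, $x\in R$, have been measured.

**Lemma 4.1.** *The subspace $S^R$ is Lagrangian, and*

$$
\operatorname{dist}(S,S^R)=\dim R-\dim(S\cap R).
$$

*Suppose that $R$ contains a Lagrangian of $E_B$ for each member $B$ of a family of disjoint nonempty sets. Then $S^R$ is a frame whose blocks are these sets, together with one further block formed by the remaining qudits, if there are any.*

*Proof.* The subspace $S^R$ is isotropic. Put $v=\dim R-\dim(S\cap R)$. Since $S\cap R^\perp=(S+R)^\perp$, this space has dimension $n-v$. It meets $R$ in $S\cap R$. Hence $\dim S^R=n$. As $S^R\subseteq R^\perp$, we have $S\cap S^R=S\cap R^\perp$, which gives the distance.

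Now let $\Lambda_B\subseteq R$ be a Lagrangian of $E_B$, and let $x\in S^R$. Then $x|_B$ is orthogonal to $\Lambda_B$, so $x|_B\in\Lambda_B\subseteq S^R$. Thus $S^R$ is the direct sum of the spaces $\Lambda_B$ and an isotropic subspace supported on the remaining qudits. The latter is Lagrangian by a dimension count. $\square$

### 4.2 The Formula

**Lemma 4.2.** *Every frame $\Lambda$ satisfies $\operatorname{val}_S(\Lambda)\le n-2\nu(S)$.*

*Proof.* Let $L$ be mixed for $S$, and put $t_i=2|L\cap B_i|-|B_i|$. Counting dimensions in $E_{B_i}$ gives

$$
\dim(\Lambda_i\cap E_L)\ge\max(t_i,0).
$$

The space $\Lambda\cap E_L$ meets $S$ trivially, so it embeds in $\Lambda/(S\cap\Lambda)$. Therefore

$$
\sum_i\max(t_i,0)\le\operatorname{dist}(S,\Lambda).
$$

We have $t_i=2\max(t_i,0)-|t_i|$, and $|t_i|\ge1$ whenever $|B_i|$ is odd. Summing over $i$ gives

$$
2|L|-n\le2\operatorname{dist}(S,\Lambda)-\operatorname{odd}(\Lambda).\qquad\square
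$$

**Lemma 4.3.** *In polynomial time we can find a largest mixed set for $S$, and a frame $\Lambda$ with $\operatorname{val}_S(\Lambda)\ge n-2\nu(S)$.*

*Proof.* Apply Theorem 2.1 in the space $E/S$, with $\ell_j$ the image of $E_{\{j\}}$. A set $L$ satisfies $\dim\sum_{j\in L}\ell_j=2|L|$ exactly when it is mixed. We obtain a largest mixed set, a subspace $N$ and a partition $(B_i)$.

The form identifies $E/S$ with the dual of $S$. Let $A\subseteq S$ be the annihilator of $N$, so that $\dim A=n-\dim N$. Then $(E/S)/N$ is the dual of $A$, and the image of $E_{B_i}$ in it has the same dimension as $G_i=A|_{B_i}$. Put

$$
G=\bigoplus_iG_i,\qquad r_i=\dim G_i,\qquad r=\sum_ir_i,
$$

and let $c$ be the number of odd $r_i$. Theorem 2.1 gives $2\nu(S)=2(n-\dim A)+r-c$. Since $A\subseteq S\cap G$,

$$
n-2\nu(S)\le c-n-r+2\dim(S\cap G). \tag{8}
$$

Next we pass to the radicals. Let

$$
R_i=G_i\cap G_i^\perp,\qquad R=\bigoplus_iR_i,\qquad \rho_i=\dim R_i,\qquad \rho=\sum_i\rho_i.
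$$

The space $R$ is isotropic. Each $G_i/R_i$ carries a nondegenerate alternating form, so $\rho_i\equiv r_i\pmod2$. The space $(S\cap G)/(S\cap R)$ embeds as an isotropic subspace of the nondegenerate space $G/R$. Hence

$$
2\dim(S\cap G)\le2\dim(S\cap R)+r-\rho.
$$

Substituting this in (8) and using Lemma 4.1, we get

$$
n-2\nu(S)\le c-\sum_i\big(|B_i|-\rho_i\big)-2\operatorname{dist}(S,S^R). \tag{9}
$$

Call $B_i$ *full* if $\rho_i=|B_i|$, that is, if $R_i$ is a Lagrangian of $E_{B_i}$. A part that is not full contributes at most $1$ to $c$, and at least $1$ to the sum in (9). A full part contributes $0$ to the sum, and it contributes to $c$ exactly when its size is odd. So $c-\sum_i(|B_i|-\rho_i)$ is at most the number of full parts of odd size.

By Lemma 4.1, $\Lambda=S^R$ is a frame that has every full part as a block. Now (9) gives $n-2\nu(S)\le\operatorname{val}_S(\Lambda)$. $\square$

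Lemmas 4.2 and 4.3 prove (7), for any number of qudits.

### 4.3 Optimal Frames Are Balanced

**Lemma 4.4.** *Every optimal frame satisfies (B1).*

*Proof.* Fix a block $B_i$, and let $\sigma\in\{0,1\}$ be the parity of its size. Apply (7) to the Lagrangian $\Lambda_i$ on the qudits in $B_i$. This gives a frame $\Lambda_i'$ on $B_i$ with

$$
\operatorname{odd}(\Lambda_i')-2\operatorname{dist}(\Lambda_i,\Lambda_i')=|B_i|-2\nu(\Lambda_i).
$$

Let $\Lambda'$ be obtained from $\Lambda$ by replacing the block $B_i$ with this frame. Then $\operatorname{dist}(\Lambda,\Lambda')=\operatorname{dist}(\Lambda_i,\Lambda_i')$, and the triangle inequality gives

$$
\operatorname{val}_S(\Lambda')\ge\operatorname{val}_S(\Lambda)-\sigma+|B_i|-2\nu(\Lambda_i).
$$

Optimality forces $|B_i|-2\nu(\Lambda_i)\le\sigma$. Hence $\nu(\Lambda_i)=\lfloor|B_i|/2\rfloor$. $\square$

**Lemma 4.5.** *Every optimal frame satisfies (B2), and witnesses can be found in polynomial time.*

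*Proof.* Let $Q=\Lambda/(S\cap\Lambda)$ and $v=\dim Q=\operatorname{dist}(S,\Lambda)$. Let $U_i$ be the image of $\Lambda_i$ in $Q$. We first prove a Hall condition:

$$
\#\{i:U_i\not\subseteq P\}\ \ge\ 2(v-\dim P)\qquad\text{for every subspace }P\subseteq Q. \tag{10}
$$

Let $h$ be the left side, and let $R$ be the preimage of $P$ in $\Lambda$. Then $R$ is isotropic and $S\cap R=S\cap\Lambda$. By Lemma 4.1, $\operatorname{dist}(S,S^R)=\dim P$.

If $U_i\subseteq P$, then $\Lambda_i\subseteq R$. By Lemma 4.1 again, $S^R$ is a frame that keeps all these blocks, and so it keeps all but $h$ of the blocks of $\Lambda$. Therefore

$$
\operatorname{val}_S(S^R)\ge\operatorname{odd}(\Lambda)-h-2\dim P=\operatorname{val}_S(\Lambda)-h+2(v-\dim P).
$$

Optimality gives (10).

Now work in $Q\oplus Q$. Let $T_i$ consist of the vectors $(u,0)$ and $(0,u)$, where $u$ runs over a basis of $U_i$. For $H\subseteq[k]$, put $P=\sum_{i\in H}U_i$. The sets $T_i$ with $i\in H$ span a space of dimension $2\dim P$. By (10), $k-|H|\ge2(v-\dim P)$. So the minimum in Theorem 2.2 is at least $2v$.

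That theorem therefore finds $2v$ independent vectors from distinct sets $T_i$. Exactly $v$ of them lie in each summand of $Q\oplus Q$. Let $I$ and $J$ be the corresponding index sets, and lift each chosen vector to some $g_i\in\Lambda_i$. These are witnesses for (B2). $\square$

### 4.4 Putting Things Together

*Proof of Theorem 4.1.* By Lemmas 4.2 and 4.3, formula (7) holds and an optimal frame can be computed. By Lemmas 4.4 and 4.5, every optimal frame is balanced. Witnesses for (B1) are found by applying Lemma 4.3 to each $\Lambda_i$. Witnesses for (B2) are given by Lemma 4.5. $\square$

*Proof of Theorem 1.1.* Compute the Lagrangian of $\psi=C|0^n\rangle$. Use Theorem 4.1 to find a balanced frame with witnesses. Theorem 3.1 then gives an estimator of $\mu$ with second moment less than $3$. Average $\lceil400/\varepsilon^2\rceil$ independent samples. By Chebyshev's inequality, the error exceeds $\varepsilon$ with probability at most $3/400$. $\square$

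## 5 Overlaps, Output Probabilities and Forrelation

In this section, a quantity is *efficiently estimable* if a classical randomized algorithm approximates it to additive error $\varepsilon$, with probability at least $0.99$, in time polynomial in the input size and $1/\varepsilon$. We use the following form of our result.

**Lemma 5.1.** *Let $\psi$ be a stabilizer state. Suppose we can sample in polynomial time a pair $(\lambda,O)$, where $|\lambda|\le1$ and $O$ is a product contraction. Then $\mathbb E\big[\lambda\langle\psi|O|\psi\rangle\big]$ is efficiently estimable.*

*Proof.* Sample $(\lambda,O)$, run the estimator of Theorems 3.1 and 4.1 on $O$, and multiply by $\lambda$. The result has the required mean and second moment less than $3$. $\square$

**Corollary 5.1.** *For any two stabilizer states $\phi,\psi$ and any product contraction $O$, the quantity $|\langle\phi|O|\psi\rangle|$ is efficiently estimable.*

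*Proof.* The projector $|\phi\rangle\langle\phi|$ is the average of the $d^n$ elements $\lambda W(x)$ of the stabilizer group of $\phi$. Hence

$$
|\langle\phi|O|\psi\rangle|^2=\mathbb E\big[\lambda\,\langle\psi|O^\dagger W(x)O|\psi\rangle\big].
$$

Each $O^\dagger W(x)O$ is a product contraction. Apply Lemma 5.1 with error $\varepsilon^2$, clip the real part to $[0,1]$, and take a square root. $\square$

**Corollary 5.2.** *Consider a circuit on input $|0^n\rangle$ that applies a Clifford circuit $C_1$, then an arbitrary channel $\mathcal N_j$ to each qudit $j$, and then a Clifford circuit $C_2$. For any $T\subseteq[n]$ and $a\in\mathbb F^T$, the probability that measuring the qudits in $T$ gives $a$ is efficiently estimable.*

*Proof.* The projector onto the outcome $a$ is the average of $\omega^{-s\cdot a}Z^s$ over $s\in\mathbb F^T$. Write $\omega^{-s\cdot a}C_2^\dagger Z^sC_2=\lambda W(x)$, where $\lambda$ and $x$ depend on $s$. With $\psi=C_1|0^n\rangle$, the probability is

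$$
\mathbb E_s\Big[\lambda\,\big\langle\psi\big|\,\textstyle\bigotimes_j\mathcal N_j^\dagger\big(W(x_j)\big)\,\big|\psi\big\rangle\Big].
$$

The adjoint of a channel is unital and completely positive, so it does not increase the operator norm. Thus Lemma 5.1 applies. $\square$

In particular, uniform circuits of this form with a single output qubit decide only languages in BPP. The corollary also estimates the probability of any given syndrome when an encoded stabilizer state, in any stabilizer code, is exposed to independent single-qudit noise of any strength. The noise may be coherent.

Finally let $d=2$. The graph-based Forrelation of [3] is

$$
\Phi=\langle+^n|\,U_g\,(O_1\otimes\cdots\otimes O_n)\,U_f\,|+^n\rangle,\qquad\|O_j\|\le1.
$$

Here $U_f$ and $U_g$ are diagonal unitaries, whose entries $f(x)$ and $g(x)$ are products of phases on the vertices and edges of a graph. We consider the case in which every nontrivial edge factor is a controlled-$Z$ phase:

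$$
f(x)=\prod_{\{u,v\}\in E_f}(-1)^{x_ux_v}\prod_uf_u(x_u),\qquad g(x)=\prod_{\{u,v\}\in E_g}(-1)^{x_ux_v}\prod_ug_u(x_u).
$$

The vertex phases $f_u$ and $g_u$ are arbitrary.

**Corollary 5.3.** *For arbitrary edge sets $E_f$ and $E_g$, the magnitude $|\Phi|$ is efficiently estimable. If $E_f=E_g$, then $\Phi$ itself is efficiently estimable.*

*Proof.* Absorb the vertex phases into the operators $O_j$. This gives $\Phi=\langle\phi|O'|\psi\rangle$, where $O'$ is a product contraction and $\phi,\psi$ are the graph states of $E_g,E_f$. Apply Corollary 5.1. If the edge sets agree, then $\phi=\psi$ and Theorem 1.1 applies. $\square$
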